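# Toric promotion is determined by the blocks of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant determined the orbit sizes of toric promotion on forests. We give an exact formula for the orbit size of every labeling of every graph in terms of the blocks of the graph. For connected graphs we also give a product formula for the number of fixed points of every power of toric promotion. This yields closed formulas for all cacti and all block graphs, with a cyclic sieving phenomenon for the latter. The orbit formula extends to toric promotion with reflections and refractions on every balanced signed graph.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices, and put $N=n-1$. We write a labeling $V\to[n]$ as the *word*
$$w=(h;u_1,\dots,u_N)$$
listing the vertices in order of their labels. For $i\in\mathbb Z/n$, the toggle $\tau_i$ swaps the letters in positions $i$ and $i+1$ if they are not adjacent in $G$, and does nothing otherwise. Promotion is $\mathrm{Pro}=\tau_{n-1}\cdots\tau_1$, and toric promotion is $\mathrm{TPro}=\tau_n\mathrm{Pro}$.

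Let $m(G,w)$ be the size of the TPro-orbit of $w$. We call $h$ the *active* vertex. Throughout, $C$ is the connected component of $h$, and $t=|C|$.

### 1.1. Previous results

- Defant [D] proved that if $G$ is a forest, then
$$m(G,w)=(n-1)\frac{t}{\gcd(t,n)}.\tag{1}$$
- Adams, Defant and Striker [ADS] introduced a version with reflection edges and refraction edges. They found its orbit sizes on forests, and on cycles with an even number of refraction edges. This includes ordinary toric promotion on cycles.
- Seekamp [S] treated complete graphs. In our normalization, [S] also shows that all orbits have size $n-1$ for three families: two complete graphs joined by a bridge, a complete graph and a tree joined by a bridge, and corona products of a complete graph with a tree. It further shows that when a tree or complete graph is attached to a graph by a bridge, the orbit size does not depend on how the attached part is labeled.

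In other directions, Defant, Madhukara and Thomas [DMT] treated other orders of the toggles on paths. Defant and Liu [DL] studied contractibility of trajectories when all edges refract, including its behavior under gluing at a vertex.

### 1.2. New results

The *blocks* of $C$ are its bridges and its maximal 2-connected subgraphs. An isolated vertex has no blocks. For a block $B$, put $N_B=|B|-1$, and let the *gate* $g_B$ be the vertex of $B$ closest to $h$. The sets $B\setminus\{g_B\}$ partition $C\setminus\{h\}$.

Give the vertices of $B\setminus\{g_B\}$ the *color* $B$, and give each vertex outside $C$ a color of its own. We use two pieces of data.

- $p(w)$ is the least cyclic period of the *color word*, the sequence of colors of $u_1,\dots,u_N$. It divides $N$, and it equals $N$ if some color occurs exactly once.
- $w_B$ is the subword of $w$ formed by the vertices of $B$, rotated cyclically to begin with $g_B$. It is a labeling of $B$.

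The lcm of finitely many positive rationals is the least positive rational that is an integer multiple of each.

**Theorem 1.** *For every graph $G$ and every labeling $w$,*
$$m(G,w)=\frac{tD}{\gcd(tD,n)},\qquad D=\operatorname{lcm}\Big(p(w),\ \frac{N}{N_B}\,m(B,w_B)\ :\ B\text{ a block of }C\Big).$$
*In particular, $m(G,w)=D$ if $G$ is connected.*

In a forest, $N_B=m(B,w_B)=1$ and $p(w)=N$, so Theorem 1 reduces to (1).

The next theorem gives the whole cycle type. For connected $G$, let $F_G(k)$ be $1/n$ times the number of labelings fixed by $\mathrm{TPro}^k$.

**Theorem 2.** *Let $G$ be connected, let $k\ge1$, and put $e=N/\gcd(k,N)$. If $e$ divides every $N_B$, then*
$$F_G(k)=\frac{(N/e)!}{\prod_B (N_B/e)!}\ \prod_B F_B\!\left(\frac{kN_B}{N}\right).$$
*Otherwise $F_G(k)=0$. If $G$ has a cut vertex, then*
$$\operatorname{ord}(\mathrm{TPro}_G)=N\cdot\operatorname{lcm}_B\operatorname{ord}\big(\mathrm{TPro}_B^{N_B}\big).$$

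A *block graph* is a graph whose blocks are complete. A *cactus* is a graph whose blocks are edges or cycles. A *cograph* is a graph with no induced four-vertex path.

**Corollary 3.**

*(a) If $G$ is a block graph, then $D=p(w)$. Hence (1) holds for all $w$ if and only if $G$ is disconnected or $\gcd_B N_B=1$.*

*(b) If $G$ is a connected block graph, then $\mathrm{TPro}^N=\mathrm{id}$, and the resulting action of $\mathbb Z/N$ exhibits the cyclic sieving phenomenon. Precisely, $\mathrm{TPro}^k$ has $f(\exp(2\pi ik/N))$ fixed points, where*
$$f(q)=n\Big(\prod_B N_B!\Big)\frac{[N]_q!}{\prod_B[N_B]_q!}.$$

*(c) $G$ is a block graph if and only if $\mathrm{TPro}_H^{|H|-1}=\mathrm{id}$ for every connected induced subgraph $H$ with at least two vertices.*

*(d) If every block is a cycle or a complete multipartite graph, then Theorem 1 and Propositions 8 and 9 give $m(G,w)$ in closed form. If every block is a cycle or a cograph, then $m(G,w)$ is computable in polynomial time.*

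*(e) On a connected cactus with a cut vertex whose longest cycle has length $b$, toric promotion has order $(n-1)\operatorname{lcm}(1,2,\dots,b-2)$.*

A bridge has $N_B=1$, so part (a) contains the three families of [S].

**Example.** Glue a 4-cycle $h\,a_1a_2a_3$ to a 5-cycle $h\,b_1b_2b_3b_4$ at $h$, and take $w=(h;a_1,a_3,a_2,b_1,b_4,b_3,b_2)$. By Proposition 8, the two blocks have orbit sizes $2$ and $3$. Hence $m(G,w)=\operatorname{lcm}(7,\frac{14}{3},\frac{21}{4})=42$.

### 1.3. Reflections and refractions

We prove Theorem 1 in the setting of [ADS]. Give each edge a sign: $+1$ for reflection, $-1$ for refraction. For $n\ge3$, a *state* places the vertices bijectively on the circle $\mathbb Z/n$. It also places a stone under one vertex $h$, pointing in a direction $\epsilon=\pm1$ toward the next vertex $u$. The map $\Theta$ of [ADS] acts as follows.

- If $hu\notin E$, then $h$ and $u$ swap places, and the stone travels with $h$.
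- If $hu$ is positive, the stone moves under $u$.
- If $hu$ is negative, then $h$ and $u$ swap places, while the stone stays in place and reverses direction.

Reading the vertices from the stone in direction $\epsilon$ gives the word of the state. On words, $\Theta$ induces the map
$$\varphi(h;u_1,\dots,u_N)=\begin{cases}(h;u_2,\dots,u_N,u_1)&\text{if }hu_1\notin E,\\ (u_1;u_2,\dots,u_N,h)&\text{if }hu_1\text{ is positive},\\ (u_1;u_N,\dots,u_2,h)&\text{if }hu_1\text{ is negative}.\end{cases}$$
We use this formula for all $n\ge2$. It defines a bijection, since the first and last letters of the image determine which case applied. Let $d_v(w)$ be the number of words in the $\varphi$-orbit of $w$ that begin with $v$.

The signed graph is *balanced* if every cycle has an even number of negative edges. Equivalently, there is a function $\eta:V\to\{\pm1\}$ such that each edge $uv$ has sign $\eta(u)\eta(v)$. In this setting we define $w_B$ as before, except that we reverse the letters after $g_B$ when $\eta(g_B)\ne\eta(h)$. The numbers $d_v(w_B)$ are computed in the signed graph $B$. They are positive by Lemma 6 below.

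**Theorem 4.** *Let $G$ be balanced. Define $\rho:C\to\mathbb Q_{>0}$ by $\rho(h)=1$ and*
$$\rho(v)=\rho(g_B)\,\frac{d_v(w_B)}{d_{g_B}(w_B)}\qquad(v\in B\setminus\{g_B\}).$$
*Then for all $v\in C$,*
$$d_v(w)=\rho(v)\cdot\operatorname{lcm}\Big(p(w),\ \frac{N}{N_B}\,\frac{d_{g_B}(w_B)}{\rho(g_B)}\ :\ B\text{ a block of }C\Big).\tag{2}$$
*For $n\ge3$, the $\Theta$-orbit of a state with word $w$ has size*
$$\frac{n\sum_{v\in C}d_v(w)}{\gcd\big(n,\ \sum_{v\in C}\eta(v)d_v(w)\big)}.\tag{3}$$

Every signed forest is balanced. There (2) gives $d_v(w)=N$, and (3) becomes the forest theorem of [ADS]. With Propositions 8 and 10, Theorem 4 gives explicit orbit sizes for every balanced signed graph whose blocks are cycles or complete graphs. Proposition 8 also settles cycles with an odd number of refraction edges, the case excluded from the cycle theorem of [ADS].

## 2. Configurations

**Lemma 5.**

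*(a) If all edges are positive, then $\mathrm{TPro}=\varphi^n$.*

*(b) For arbitrary signs, let $L$ be the period of the pair (word, direction) along a $\Theta$-orbit. Let $\Delta=\epsilon_0+\dots+\epsilon_{L-1}$ be the sum of the directions over one period. Then the orbit has size $nL/\gcd(n,\Delta)$.*

*Proof.* (a) Let $c$ add $1$ to all labels modulo $n$. Then $\varphi=c^{-1}\tau_1$ and $c\tau_i=\tau_{i+1}c$. Hence $\varphi^k=c^{-k}\tau_k\cdots\tau_1$, and we take $k=n$.

(b) The rotations of $\mathbb Z/n$ act freely on states and commute with $\Theta$. A pair (word, direction) is a state up to rotation. In step $j$ the stone moves by $(\epsilon_j+\epsilon_{j+1})/2$, so $L$ steps rotate the state by $\Delta$. ∎

In the rest of this section and in Section 3, $G$ is balanced and $\eta$ is fixed. The following model lifts the stone diagrams of [DMT, ADS] to the real line. As in the jeu de taquin description in [D], we use a frame in which inactive vertices stand still.

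A *configuration* is a vector $x\in(\frac12\mathbb Z)^V$ with two properties:

- exactly one coordinate $x_h$ is not an integer, and we call $h$ *active*;
- the other $N$ coordinates represent each class of $\mathbb Z/N$ once.

We call these classes *slots*. The word of $x$ lists the vertices in the order in which they occur around $\mathbb R/N\mathbb Z$, starting from $h$ and going in direction $\eta(h)$. Every word arises in this way.

The active vertex $h$ *faces* the vertex $u$ with $x_u\equiv x_h+\eta(h)/2\pmod N$. Put $h'=u$ if $hu\in E$, and $h'=h$ otherwise. One *step* replaces $x$ by
$$x'=x+\tfrac12\eta(h)\mathbf e_h+\tfrac12\eta(h')\mathbf e_{h'},\tag{4}$$
where $\mathbf e_v$ is a standard basis vector. Thus $h$ jumps over a non-neighbor. When $h$ *collides* with a neighbor $u$, it takes the slot of $u$, and $u$ leaves in direction $\eta(u)$. Comparing the three cases shows that a step applies $\varphi$ to the word.

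Let $x(0),x(1),\dots$ be a trajectory, with active vertices $h_0,h_1,\dots$. We record three facts.

**(F1)** If $h_T=h_0$, then $x_v(T)-x_v(0)=\eta(v)\cdot\#\{0\le j<T:h_j=v\}$. This follows by summing (4).

**(F2)** By (F1), from one time at which $v$ is active to the next, $x_v$ changes by exactly $\eta(v)$. So a configuration on a given trajectory is determined by its active vertex and the coordinate of that vertex. Also, $h_0$ is active infinitely often, since $\varphi$ is a permutation. Its coordinate therefore takes every value $x_{h_0}(0)+\eta(h_0)j$ with $j\in\mathbb Z_{\ge0}$.

**(F3)** Two configurations have the same word if and only if their difference is an integer vector whose entries are all congruent modulo $N$.

Applying (F1) and (F3) to one period of $\varphi$ gives
$$\eta(u)d_u(w)\equiv\eta(v)d_v(w)\pmod N\qquad(u,v\in V).\tag{5}$$

**Lemma 6.** *We have $d_v(w)>0$ if and only if $v\in C$. If $uv$ is a positive edge, then $d_u(w)=d_v(w)$. If $G$ is connected and all edges are positive, then $d_v(w)=m(G,w)$ for every $v$.*

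*Proof.* The active vertex never leaves $C$, and $d_h(w)>0$. Suppose $uv\in E$ and $d_u(w)>0=d_v(w)$. Then $v$ never moves, so by (F2) the vertex $u$ eventually faces $v$. This makes $v$ active, a contradiction.

The second claim is a no-crossing argument, as in [D]. Let $uv$ be positive, so that $\eta(u)=\eta(v)$. The difference $x_u-x_v$ always lies in $\frac12\mathbb Z\setminus N\mathbb Z$, and it changes by at most $1$ in a step. To cross a multiple $kN$, it must go from $kN\mp\frac12$ to $kN\pm\frac12$. By (4), one of $u,v$ would then jump over the other, which is impossible for neighbors. So $x_u-x_v$ is bounded, and (F1) gives $d_u(w)=d_v(w)$.

In the last case, $d_v(w)$ is therefore a constant $d$, and the $\varphi$-orbit has size $nd$. The orbit under $\varphi^n=\mathrm{TPro}$ has size $d$. ∎

## 3. Proof of Theorems 1 and 4

Fix a trajectory $x(0),x(1),\dots$ whose initial word is $w$, and write $p=p(w)$. At each time, define gates and vertex colors using the currently active vertex. Give each slot the color of its occupant.

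### 3.1. Slot colors never change

Deleting the edges of a block $B$ from $C$ leaves $|B|$ components, each containing exactly one vertex of $B$. The gate $g_B$ is the vertex of $B$ in the component of the active vertex.

Suppose the active vertex $v$ collides with $u$, and let $B_0$ be the block containing the edge $vu$. By the description above, the gate of $B_0$ changes from $v$ to $u$, and no other gate changes. So $u$ had color $B_0$ before the collision, $v$ has color $B_0$ after it, and all other vertices keep their colors. Since $v$ takes the slot of $u$, every slot keeps its color. A jump changes neither the gates nor the occupants of the slots.

The slot coloring is therefore constant in time. Its least period is $p$.

### 3.2. Projection to a block

Let $S_B=\{\dots<s_0<s_1<\cdots\}$ be the set of integers whose slot has color $B$. Define $\pi_B:\frac12\mathbb Z\to\frac12\mathbb Z$ by
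$$\pi_B(s_j)=j,\qquad \pi_B(y)=j+\tfrac12\quad\text{for }s_j<y<s_{j+1}.$$
The set $S_B$ is $p$-periodic, with $pN_B/N$ elements per period. Hence $pN_B/N$ is an integer, and
$$\pi_B(y+r)=\pi_B(y)+rN_B/N\qquad(r\in p\mathbb Z).\tag{6}$$

For a vector $x$, put $x^B=(\pi_B(x_v))_{v\in B}$. Along our trajectory, the non-gate vertices of $B$ fill the slots of color $B$. The gate is either active or in a slot of another color. So $x(j)^B$ is a configuration for the graph $B$, and its active vertex is the current gate. The word of $x(0)^B$ is $w_B$.

The next lemma says that each block follows its own dynamics, with pauses. It generalizes the observation in [ADS, S] that an excursion across a bridge into a tree or complete graph acts like a jump.

**Lemma 7.** *Let $x$ be on the trajectory, with active vertex $v$ facing $u$. If $v,u\in B$, then $(x')^B$ is obtained from $x^B$ by one step for the graph $B$. Otherwise $(x')^B=x^B$.*

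*Proof.* Let $\xi$ be the slot of $u$. Each vertex that moves in this step stays within a set $\{a-\frac12,a,a+\frac12\}$, where $a$ is an integer in the class $\xi$.

If $\xi$ does not have color $B$, then $\pi_B$ is constant on each such set. So $x^B$ does not change.

If $\xi$ has color $B$ and $v\notin B$, then $u$ is not adjacent to $v$, since otherwise $u$ would be the gate of $B$. Only $v$ moves, and again $x^B$ does not change.

The remaining case is that $\xi$ has color $B$ and $v\in B$. This is equivalent to $v,u\in B$. Now $v$ is the gate, and $\pi_B(a\pm\frac12)=\pi_B(a)\pm\frac12$ for all $a$ in the class $\xi$. Together with (6), this shows that $v$ faces $u$ in $x^B$, and that $\pi_B$ preserves the displacements in (4). Since $B$ is an induced subgraph, the two steps agree. ∎

### 3.3. Synchronizing the blocks

From now on, $g_B$ denotes the gate with respect to the initial active vertex $h$. Call a vector $A\in\mathbb Q_{>0}^C$ *admissible* if

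1. $A_h\in p\mathbb Z$, and
2. for each block $B$ there is a positive integer $k_B$ such that $A_v=k_B\frac{N}{N_B}d_v(w_B)$ for all $v\in B$.

The admissible vectors are exactly the positive integer multiples of the right side of (2). So (2) follows from the next two claims.

**Claim 1.** *The vector $(d_v(w))_{v\in C}$ is admissible.*

Let $L$ be the size of the $\varphi$-orbit of $w$. By (F1) and (5), passing from $x(0)$ to $x(L)$ shifts every coordinate by $r=\eta(h)d_h(w)$ modulo $N$. Both the vertex colors and the slot colors are the same at times $0$ and $L$. So the slot coloring is invariant under the shift by $r$, and $p\mid r$. This is condition 1. By (5), $p$ then divides every $d_v(w)$.

By (6), we have
$$x(L)^B_v-x(0)^B_v=\eta(v)d_v(w)N_B/N\qquad(v\in B).$$
These numbers are integers, and by (5) they are congruent modulo $N_B$. By (F3), the configuration $x(L)^B$ has word $w_B$.

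By Lemma 7, $x(L)^B$ is reached from $x(0)^B$ by some number of steps for $B$. That number must be $k_B$ times the orbit size of $w_B$, for some integer $k_B\ge0$. Now (F1) for $B$ gives $d_v(w)N_B/N=k_Bd_v(w_B)$, and Lemma 6 gives $k_B>0$. This proves Claim 1.

**Claim 2.** *Every admissible $A$ is an integer multiple of $(d_v(w))_{v\in C}$.*

If $u$ and $v$ lie in a common block $B$, then condition 2 and congruence (5) for $B$ give $\eta(u)A_u-\eta(v)A_v\in N\mathbb Z$. Since $C$ is connected and $p\mid N$, condition 1 now shows that the numbers $\eta(v)A_v$ are multiples of $p$, all congruent modulo $N$.

Put $A_v=0$ for $v\notin C$. If such vertices exist, then $p=N$, so the congruence holds on all of $V$. Define
$$z_v=x_v(0)+\eta(v)A_v.$$
Then $z$ is a configuration with word $w$, by (F3). By (6),
$$z^B_v=x(0)^B_v+k_B\,\eta(v)\,d_v(w_B)\qquad(v\in B).$$
So $z^B$ lies on the trajectory for $B$ that starts at $x(0)^B$.

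By (F2), there is a time $T>0$ at which $h$ is active and $x_h(T)=z_h$. We show that $x(T)=z$, working outward from $h$ one block at a time.

Suppose $x(T)$ and $z$ agree at $g_B$. By Lemma 7 and the preceding discussion, $x(T)^B$ and $z^B$ lie on the same trajectory for $B$. Both have active vertex $g_B$, at the same coordinate. By (F2) for $B$, they are equal. In both $x(T)$ and $z$, the other vertices of $B$ have coordinates in $S_B$, where $\pi_B$ is injective. So $x(T)$ and $z$ agree on all of $B$.

By induction they agree on $C$, and vertices outside $C$ never move. Thus $x(T)=z$ and $\varphi^T(w)=w$. It follows that $L\mid T$, and (F1) gives $A_v=(T/L)\,d_v(w)$. This proves Claim 2, and hence (2).

### 3.4. Conclusion

In a balanced graph, the product $\epsilon_j\eta(h_j)$ is constant along a $\Theta$-orbit. So in Lemma 5(b) we have $L=\sum_v d_v(w)$ and $\Delta=\pm\sum_v\eta(v)d_v(w)$. This gives (3) and proves Theorem 4.

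For Theorem 1, take $\eta\equiv1$. By Lemma 6, $d_v(w_B)=m(B,w_B)$, so $\rho\equiv1$. Then (2) gives $d_v(w)=D$ on $C$. The $\varphi$-orbit has size $tD$, so the orbit under $\varphi^n=\mathrm{TPro}$ has size $tD/\gcd(tD,n)$. ∎

## 4. Proof of Theorem 2

The set of words fixed by $\mathrm{TPro}^k=\varphi^{nk}$ is a union of $\varphi$-orbits. By Lemma 6, each orbit contains equally many words beginning with each vertex. So $F_G(k)$ counts the fixed words with any prescribed first letter. The same holds for each block.

Fix the first letter $h$, and consider the map
$$w\longmapsto\big(\text{color word of }w,\ (w_B)_B\big).$$
It is a bijection onto the set of pairs consisting of

- a word with $N_B$ letters of color $B$, for each $B$, and
- a family of words, one on each block $B$, beginning with $g_B$.

To invert it, work outward from $h$. Once $g_B$ has been placed, fill the positions of color $B$ with the remaining letters of $w_B$, in cyclic order starting after $g_B$.

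By Theorem 1, $\mathrm{TPro}^k$ fixes $w$ if and only if $p(w)\mid k$ and each $kN_B/N$ is an integer multiple of $m(B,w_B)$. The first condition says that the color word consists of $e$ copies of a word of length $N/e$. There are no such words unless $e$ divides every $N_B$. In that case there are $(N/e)!/\prod_B(N_B/e)!$ of them, each $kN_B/N$ is an integer, and there are $F_B(kN_B/N)$ choices for $w_B$. This proves the product formula.

Now suppose there are at least two blocks. A color word in which equal colors are consecutive has least period $N$. So $\mathrm{TPro}^k=\mathrm{id}$ forces $k=Nj$ for some integer $j$. By the criterion above, $\mathrm{TPro}^{Nj}=\mathrm{id}$ if and only if $\mathrm{TPro}_B^{N_Bj}=\mathrm{id}$ for every $B$. ∎

## 5. Explicit blocks

### 5.1. Cycles

Let $B$ be a signed cycle of length $b\ge3$, put $M=b-1$, and let $w=(h;u_1,\dots,u_M)$. Name the vertices $v_0=h,v_1,\dots,v_M$ in order around the cycle, so that $v_1$ precedes $v_M$ in $w$. Indices of the $v_j$ are read modulo $b$.

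For $1\le j\le M$, define $\xi_j$ by $v_j=u_{\xi_j}$, and extend by $\xi_{j+M}=\xi_j$. We use the following notation.

- $a_j\in\{1,\dots,M-1\}$ is the residue of $\xi_{j+1}-\xi_j$ modulo $M$.
- $\lambda$ is the least period of $(a_j)$, so $\lambda\mid M$.
- $r=(a_0+\dots+a_{M-1})/M$. This is the number of cyclic descents of $(\xi_1,\dots,\xi_M)$.
- $\delta_j$ is the product of the signs of the $j$ edges $v_0v_1,\dots,v_{j-1}v_j$.

Part (a) below is the cycle theorem of [ADS], in the vertex-by-vertex form that Theorem 4 needs. The observation that the active vertex travels one way around the cycle also appears in [DL].

**Proposition 8.**

*(a) If $B$ is balanced, then $d_v(w)=\lambda r$ when $\eta(v)=\eta(h)$, and $d_v(w)=\lambda(M-r)$ otherwise. In particular, $m(B,w)=\lambda r$ for ordinary toric promotion.*

*(b) $\mathrm{TPro}_B^{M}$ has order $\operatorname{lcm}(1,\dots,b-2)$.*

*(c) If $B$ has an odd number of negative edges, then the $\Theta$-orbit of a state with word $w$ has size*
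$$\begin{cases}\lambda b(b-1)&\text{if $\lambda$ is odd},\\[4pt] \dfrac{\lambda b(b-1)}2+\Big(\sum_{j=0}^{b-1}(-1)^j\delta_j\Big)\Big(\sum_{j=0}^{\lambda-1}(-1)^ja_j\Big)&\text{if $\lambda$ is even}.\end{cases}$$

*Proof.* Taken modulo $M$, the slot picture makes sense for arbitrary signs. The active vertex carries a direction, which is reversed at collisions along negative edges. A pair (word, direction) is such a picture up to rotation of the slots. By symmetry, we may start with direction $+1$, with $h$ at $\frac12$ and $u_i$ in slot $i$.

When $v_{j-1}$ takes the slot of $v_j$, the vertex $v_j$ would have to pass all other slots before facing $v_{j-1}$. So it next collides with $v_{j+1}$. By induction, the motion is a sequence of *flights*. In flight $j$, the vertex $v_j$ travels from slot $\xi_j$ to slot $\xi_{j+1}$ in direction $\delta_j$. The word $w$ occurs during flight $0$, since $\xi_1<\xi_M$. Flight $j$ takes $a_j$ steps if $\delta_j=1$, and $M-a_j$ steps otherwise. Its length is therefore
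$$\ell_j=M/2+\delta_j(a_j-M/2).$$

The slot just behind the active vertex holds a neighbor only at the start of a flight. So the picture at the start of flight $0$ can recur only at the start of some flight $kb$. At that moment $v_0$ is leaving slot $\xi_k$, and $v_j$ is in slot $\xi_{j+k}$ for $1\le j\le M$. The picture thus recurs up to rotation exactly when $\lambda\mid k$ and $\delta_{kb}=1$.

(a) Here one period has $b\lambda$ flights. Since $\gcd(b,\lambda)=1$, each vertex makes one flight with each index modulo $\lambda$. Finally, $a_0+\dots+a_{\lambda-1}=\lambda r$.

(b) We have $\xi_{j+\lambda}\equiv\xi_j+\lambda r\pmod M$, and the sequence $\xi_0,\xi_\lambda,\xi_{2\lambda},\dots$ takes exactly $M/\lambda$ values. Hence $\gcd(\lambda r,M)=\lambda$. By (a), the orbit of $w$ under $\mathrm{TPro}^M$ has size $r$. We always have $1\le r\le M-1$, and each such value is attained by $(\xi_1,\dots,\xi_M)=(r,r-1,\dots,1,r+1,\dots,M)$.

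(c) Now $\delta_{j+b}=-\delta_j$. One period has $J=b\operatorname{lcm}(2,\lambda)$ flights, and $\sum_{j<J}\delta_j=0$. In Lemma 5(b),
$$\Delta=\sum_{j<J}\delta_j\ell_j=\frac J2(2r-M),$$
which is divisible by $b$. So the orbit size is
$$L=\sum_{j<J}\ell_j=\frac{JM}2+\sum_{j<J}\delta_ja_j.$$
If $\lambda$ is odd, the shift $j\mapsto j+b\lambda$ negates $\delta_ja_j$, so the last sum vanishes. If $\lambda$ is even, then $b$ is odd. The sequences $(-1)^j\delta_j$ and $(-1)^ja_j$ then have the coprime periods $b$ and $\lambda$, so the sum factors as stated. ∎

### 5.2. Joins

Here all edges are positive. Suppose the vertices of $B$ are partitioned into at least two parts, and any two vertices in different parts are adjacent. A *run* of $w$ is a maximal cyclic interval of letters from one part.

The toggle $\tau_1$ can only swap letters within a run. So $\varphi$ rotates the pattern of parts and preserves the vertex sets of the runs. It also preserves $m(B,w)$, since it commutes with TPro. After fewer than $|B|$ applications of $\varphi$, we may therefore assume that a run starts at the first letter.

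**Proposition 9.** *Under this assumption, $m(B,w)$ is the lcm, over the runs $R$, of the size of the orbit of the word $R$ under promotion on the induced graph $B[R]$. In particular, if $B$ is complete multipartite, then for every $w$ the number $m(B,w)$ is the lcm of the lengths of the runs.*

*Proof.* The toggles between consecutive runs, including the last toggle, always act trivially. The remaining toggles apply promotion to each run separately. On an edgeless graph, promotion rotates the word by one place. ∎

A reduction along the same decomposition, for contractibility of refractive trajectories, appears in [DL].

### 5.3. Balanced complete graphs

If $B$ is complete and $\eta$ is constant, or if $|B|=2$, then $\varphi$ rotates the word, so $d_v(w)=1$. The remaining cases are as follows.

**Proposition 10.** *Let $B$ be a balanced complete graph on $b\ge3$ vertices with $\eta$ nonconstant, and let $w=(h;u_1,\dots,u_{b-1})$. Let $\theta$ be the majority value among $\eta(u_{b-1}),\eta(h),\eta(u_1)$. Put $P=\eta^{-1}(\theta)$, $\alpha=|P|$ and $\beta=b-\alpha$. Then*
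$$d_v(w)=\frac{\alpha+2\beta-2}{\gcd(\alpha,2)}\quad(v\in P),\qquad d_v(w)=\frac{\alpha}{\gcd(\alpha,2)}\quad(v\notin P).$$

*Proof.* Use the stone picture, with the stone pointing in direction $\eta(v)$ when it is under $v$. Read the circle in direction $\theta$, and mark the active vertex by a star. Call a state *good* if it contains a consecutive pair $u\,v^*$ with $u,v\in P$. If $z$ is the next vertex, the next good state is reached by
$$u\,v^*z\to u\,v\,z^*\quad(z\in P),\qquad u\,v^*z\to u\,z^*v\to z\,u^*v\to z\,u\,v^*\quad(z\notin P).$$
Every state with majority $\theta$ is good or has one of the two intermediate forms. So we may start from a good state.

View the pair as moving past $b-2$ fixed places that hold the other vertices. The $\beta\ge1$ vertices outside $P$ keep their places forever. So the word can recur only after a whole number of laps.

The cyclic order of $P$ never changes, and each lap advances the active vertex by $\alpha-2$ in that order. The period is therefore $\alpha/\gcd(\alpha,2)$ laps. In each lap, every vertex outside $P$ is active once, and the vertices of $P$ are active $\alpha-2+2\beta$ times in total. By Lemma 6, $d_v(w)$ is constant on $P$. The formulas follow. ∎

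## 6. Proof of Corollary 3

(a) On a complete graph TPro is the identity, so $m(B,w_B)=1$. Since $p(w)N_B/N$ is an integer, $D=p(w)$.

If $G$ is disconnected, then $p(w)=N$, and Theorem 1 gives (1). If $G$ is connected, then $m(G,w)=p(w)$. A color word of period less than $N$ exists exactly when $\gcd_BN_B>1$, and by Section 4 every color word occurs.

(b) We have $m(G,w)=p(w)$, which divides $N$. Now apply Theorem 2 with $F_B\equiv N_B!$, and use the following standard evaluation [RSW]. At a primitive $e$-th root of unity with $e\mid N$, the $q$-multinomial coefficient $[N]_q!/\prod_B[N_B]_q!$ equals $(N/e)!/\prod_B(N_B/e)!$ if $e$ divides every $N_B$, and equals $0$ otherwise.

(c) Induced subgraphs of block graphs are block graphs, so (b) gives one direction. Conversely, a graph that is not a block graph contains an induced $K_{1,1,2}$ or an induced cycle of length at least four (see [BM]). By Proposition 9, $K_{1,1,2}$ has an orbit of size $2$, which does not divide $3$. Cycles of length at least four fail the condition by Proposition 8(b).

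(d) The first statement is immediate. For the second, recall that every cograph with at least two vertices is either disconnected or a join of smaller cographs [CLS]. By Theorem 1 and Proposition 9, it suffices to compute the promotion orbit size $\mu(H,y)$ of a word $y$ on a cograph $H$. There are three cases.

- If $|H|=1$, then $\mu(H,y)=1$.
- If $H$ is a join, cut $y$ into maximal linear intervals of letters from one part. As in Proposition 9, $\mu(H,y)$ is the lcm of their promotion orbit sizes.
- If $H$ is disconnected, let $H_i$ be its components and $y_i$ the corresponding subwords. Add a vertex $z$ adjacent to all of $H$. By Proposition 9, $\mu(H,y)$ is the TPro-orbit size of $(z;y)$ on this cone. The blocks of the cone are the cones over the $H_i$, all with gate $z$. So Theorem 1 gives
$$\mu(H,y)=\operatorname{lcm}\Big(p(z;y),\ \frac{|H|}{|H_i|}\,\mu(H_i,y_i)\ :\ i\Big).$$

Each recursive step properly partitions the vertex set, and all orbit sizes are at most $n!$. The computation therefore takes polynomial time.

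(e) Combine Theorem 2 with Proposition 8(b). ∎

## 7. Limits of the reduction

Theorems 1 and 2 reduce ordinary toric promotion to 2-connected graphs. We do not solve all 2-connected graphs, and two facts explain why a general closed formula should not be expected.

First, by Proposition 9, promotion on any connected graph $H$ with at least two vertices occurs as toric promotion on the cone over $H$, which is 2-connected. Promotion is already very irregular on paths [D].

Second, let $G$ be connected with $n\ge3$. By Lemma 6, a word fixed by TPro has every $d_v(w)$ equal to $1$. Every step is then a collision, so the word lists a Hamiltonian cycle. Conversely, every toggle fixes a word that lists a Hamiltonian cycle. Hamiltonicity is NP-complete for 3-connected cubic planar graphs [GJT]. Hence so is deciding whether TPro has a fixed point on such a graph.

For unbalanced signed graphs, we have treated only cycles.

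## References

[ADS] A. Adams, C. Defant and J. Striker, *Toric promotion with reflections and refractions*, arXiv:2404.03649.

[BM] H.-J. Bandelt and H. M. Mulder, *Distance-hereditary graphs*, J. Combin. Theory Ser. B 41 (1986), 182–208.

[CLS] D. G. Corneil, H. Lerchs and L. Stewart Burlingham, *Complement reducible graphs*, Discrete Appl. Math. 3 (1981), 163–174.

[D] C. Defant, *Toric promotion*, Proc. Amer. Math. Soc. 151 (2023), 45–57; arXiv:2112.06843.

[DL] C. Defant and D. Liu, *Homology in combinatorial refraction billiards*, arXiv:2502.06013.

[DMT] C. Defant, R. Madhukara and H. Thomas, *Permutoric promotion: gliding globs, sliding stones, and colliding coins*, arXiv:2305.19961.

[GJT] M. R. Garey, D. S. Johnson and R. E. Tarjan, *The planar Hamiltonian circuit problem is NP-complete*, SIAM J. Comput. 5 (1976), 704–714.

[RSW] V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.

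[S] K. Seekamp, *Orbits of toric promotion on bridge sums*, arXiv:2512.00692.
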